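\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{claim}[tw]{Claim}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}

\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nat}{\mathbb N}
\newcommand{\QI}{\operatorname{QI}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\sm}{\setminus}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Reconstruction of normed spaces and of the Urysohn space from their quasi-isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a reconstruction theorem in large-scale geometry. If each of $X,Y$ is a nonzero normed space, a Heisenberg group or the Urysohn space, then every abstract isomorphism between the quasi-isometry groups $\QI(X)$ and $\QI(Y)$ is conjugation by a quasi-isometry from $X$ to $Y$. In particular, the group $\QI(\Z^n)$ determines $n$, and all its automorphisms are inner. No additional set-theoretic axioms are used.

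\medskip\noindent
{\bf Keywords and phrases:} Urysohn space, quasi-isometry group, reconstruction theorem, bilipschitz homeomorphism, Higson corona.

\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 51F30, 20F65, 20E36, 46B80, 22F50.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\U$ be the {\it Urysohn space}: the complete separable metric space which contains all separable metric spaces isometrically, and in which isometries between finite sets extend to surjective isometries. Uspenskij \cite{Us} showed that $\U$ is homeomorphic to $\ell_2$, so its homeomorphism group carries no information about its metric. Groups defined in metric terms retain more. Kubi\'s and Rubin \cite{KR} recovered the local Lipschitz structure of an open subset of $\U$ from its group of locally bilipschitz homeomorphisms, and obtained similar results for other moduli of continuity. Rubin and Yomdin \cite{RY} developed such a theory for normed spaces. Our aim is to recover the geometry of these spaces at {\it large} distances.

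We recall the relevant notions. Two maps into a metric space are {\it close} if their uniform distance is finite. A map $f$ is {\it coarse Lipschitz} if $d(fx,fy)\le L\,d(x,y)+L$ for some $L$. It is a {\it quasi-isometry} if, in addition, it has a coarse Lipschitz inverse up to closeness. The closeness classes of self-quasi-isometries of $X$ form the group $\QI(X)$. We write $\LIP(X)$ for the group of bilipschitz homeomorphisms of $X$.

In Section~\ref{s2} we define {\it pliable} spaces by three conditions on $\LIP(X)$. The following spaces are pliable: the Urysohn space, all nonzero normed spaces (of any dimension and density), and the Heisenberg groups with their Carnot--Carath\'eodory metrics. The main result is as follows.

\begin{tw}[Coarse Reconstruction Theorem]\label{main}
Let $X$ and $Y$ be pliable spaces. Let $G\le\QI(X)$ and $H\le\QI(Y)$ be subgroups containing the classes of all bilipschitz homeomorphisms. For every group isomorphism $\phi\colon G\to H$ there is a quasi-isometry $\tau\colon X\to Y$, unique up to closeness, such that
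$$\phi(g)=\tau\circ g\circ\tau^{-1}\qquad\text{for all } g\in G.$$
\end{tw}

Thus the abstract group $\QI(X)$ is a complete quasi-isometry invariant of a pliable space, and it has no outer automorphisms. Consequences for $\Z^n$, for $\ell_p$ and for $\U$ are collected in Corollary~\ref{cor}.

The theorem appears to be new already for Euclidean spaces. Gromov and Pansu \cite[\S3.3.B]{GP} pointed out how large $\QI(\R)$ is. Later work has exhibited many subgroups of $\QI(\R^n)$ \cite{Sa,MS}, shown that its center is trivial \cite{BC}, and studied normal subgroups, orderability and centralizers \cite{YZ,BDR,BD}. We know of no earlier proof that $\QI(\R^2)\not\cong\QI(\R^3)$, and of no earlier description of the automorphisms of $\QI(\R)$.

Two things make the problem different from topological reconstruction in the sense of Rubin \cite{Ru1,Ru2}. First, $\QI(X)$ does not act on $X$, since a quasi-isometry can be changed on any bounded set without changing its class. It acts on the Higson corona, and maps of coronas need not come from maps of spaces. For uniformly locally finite spaces, Vignati \cite{Vi} proved that the corona determines the coarse type under the axioms OCA and MA$_{\aleph_1}$. Under the Continuum Hypothesis this fails \cite{BF,Vi}, and the shift on $\mathcal P(\Nat)/\mathrm{fin}$ is even conjugate to its inverse \cite{Br}. Theorem~\ref{main} is proved in ZFC.

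Second, $\tau$ has to be controlled uniformly over the whole space. The analogous statement for $\LIP(\R)$ is false. Indeed, $1+|gx|$ is comparable to $1+|x|$ for every $g\in\LIP(\R)$, so by the chain rule the non-Lipschitz homeomorphism $x\mapsto x+x^3$ normalizes $\LIP(\R)$.

The proof runs as follows. Section~\ref{s3} starts from a theorem of Rubin on disjoint supports, and recovers from $G$ the subsets of $X$ up to finite Hausdorff distance. In Section~\ref{s4} we show that the resulting correspondence is given point by point on all sufficiently spaced families. For this we attach an infinite orbit of a dilation to each point, so that an individual point remains visible at infinity. A precedent for this kind of rigidity in ZFC is the computation of the automorphisms of the infinite symmetric group modulo finitary permutations in \cite{ACM}. In Section~\ref{s5} we prove that $\phi$ takes the dilation to a coarsely expanding map. The usual stability of pseudo-orbits of expanding maps then allows us to define $\tau$ in Section~\ref{s6}.

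The argument needs homeomorphisms which move a point in any direction and are supported in a small ball. It therefore leaves open whether the theorem holds for all simply connected nilpotent Lie groups.

\section{Pliable spaces}\label{s2}

This section introduces our class of spaces, verifies the examples, and provides the homeomorphisms used later.

All spaces are unbounded and geodesic, with a base point $o$. We put $|x|=d(x,o)$, and $B(x,r)$ is the closed ball. Elements of $\QI(X)$ are denoted by their representatives. For a quasi-isometry $g$ of $X$ and a nonempty finite set $F$ of quasi-isometries let
$$\delta_g(x)=d(x,gx),\qquad \delta_F=\max_{g\in F}\delta_g .$$
The following elementary facts will be used without mention. The function $\delta_F$ is coarse Lipschitz. Up to multiplicative constants, $1+|gx|$ equals $1+|x|$, and both $1+\delta_{g^{-1}}(x)$ and $1+\delta_{hgh^{-1}}(hx)$ equal $1+\delta_g(x)$.

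For $A,B\subs X$ write $B\le A$ if $d(\cdot,A\cup\{o\})$ is bounded on $B$. We say that $F$ {\it defines} $A$ if the sets on which $\delta_F$ is bounded are exactly the sets $B\le A$.

\begin{df}
The space $X$ is {\it pliable} if the following hold.
\begin{enumerate}
\item[(P1)] There is a bijection $D\colon X\to X$ with $Do=o$ and $d(Dx,Dy)=2d(x,y)$ for all $x,y$.
\item[(P2)] There is $N\ge1$ such that, whenever $N d(x,y)<|x|$, some $N$-bilipschitz homeomorphism of $X$ takes $x$ to $y$ and is the identity outside $B(x,Nd(x,y))$.
\item[(P3)] Every subset of $X$ is defined by a finite subset of $\LIP(X)$.
\end{enumerate}
\end{df}

\begin{lm}\label{push}
Assume (P2). If the balls $B(x_j,Nd(x_j,y_j))$ are pairwise disjoint and miss $o$, then some $N^2$-bilipschitz homeomorphism takes each $x_j$ to $y_j$, preserves each of these balls, and is the identity outside their union.
\end{lm}

\begin{proof}
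Take $h_j$ from (P2), and let $h$ agree with $h_j$ on the $j$-th ball and with the identity elsewhere. Then $h$ is a bijection. On any two-point set it agrees with a composition of at most two of the $h_j$.
\end{proof}

\begin{prop}\label{examples}
Nonzero normed spaces, the Urysohn space and the Heisenberg groups are pliable.
\end{prop}

\begin{proof}
The space $\U$ is geodesic, and a geodesic ray starts at each of its points. By Cameron and Vershik \cite{CV}, it carries an abelian group structure for which the metric is invariant. By uniqueness, $(\U,2d)$ is isometric to $(\U,d)$. Composing with a translation gives (P1) with $o=0$. Normed spaces have all these properties too.

Let $X$ be one of these groups. Given a $1$-Lipschitz map $\gamma\colon[0,\infty)\to X$ with $\gamma(0)=0$ and a $\frac12$-Lipschitz function $w\colon X\to[0,\infty)$, put
$$g(z)=z+\gamma(w(z)).$$
This map is $2$-bilipschitz. It is onto, because for every $z'$ the contraction $t\mapsto w(z'-\gamma(t))$ of $[0,\infty)$ has a fixed point. For (P2), let $r=d(x,y)$, let $\gamma$ be a geodesic from $0$ to $y-x$ on $[0,r]$ and constant afterwards, and let $w(z)=(r-\frac12d(z,x))^+$. For (P3), let $\gamma$ be a geodesic ray and $w=\frac12d(\cdot,A\cup\{o\})$. Then $\delta_g=w$.

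A Heisenberg group is geodesic and satisfies (P1). In (P2), translations and dilations reduce us to the case where $x$ is the identity $e$ and $y=\exp V$ lies on the unit sphere. Left translations by $\exp(tV)$ form a contact flow. Multiply its contact Hamiltonian (see \cite{KoR}) by a fixed smooth compactly supported function which equals $1$ near all the arcs $\{\exp(tV):0\le t\le1\}$. The resulting time-one maps are contact diffeomorphisms which take $e$ to $y$ and are supported in a fixed ball. By compactness of the sphere, their derivatives and those of their inverses are uniformly bounded. So they are uniformly bilipschitz.

Heisenberg groups are doubling, so it remains to deduce (P3) from (P2) in a doubling space. Let $w=d(\cdot,A\cup\{o\})$ and $\eps=1/(4N^2+4)$. Choose a maximal set $Q\subs\{w>0\}$ such that $d(p,q)\ge\eps^2\max(w(p),w(q))$ for distinct $p,q\in Q$. If $B(p,w(p)/2)$ meets $B(q,w(q)/2)$, then $w(p)/3\le w(q)\le3w(p)$. By doubling, each of these balls meets boundedly many others. Hence $Q$ splits into finitely many classes, in each of which the balls are disjoint.

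For each class, Lemma~\ref{push} gives a homeomorphism which moves every $p$ in the class by $\eps w(p)$ and fixes $A\cup\{o\}$ pointwise. Let $F$ consist of these maps and the identity. Then $\delta_F\le(N^2+1)w$. If $w(x)>0$, maximality gives $p\in Q$ with $d(x,p)\le2\eps^2w(p)$, and so
$$\delta_F(x)\ge\eps w(p)-2(N^2+1)\eps^2w(p)=\tfrac\eps2w(p)\ge\tfrac\eps4w(x).$$
Thus $F$ defines $A$.
\end{proof}

A countably infinite family $(x_i)_{i\in I}$ is {\it escaping} if each ball contains $x_i$ for only finitely many $i$. A sequence $s=(s_j)$ is {\it sparse} if the numbers $|s_j|$ are positive and increasing, and $|s_{j+1}|/|s_j|\to\infty$. Every escaping sequence has a sparse subsequence.

A quasi-isometry $g$ {\it moves} $s$ if $\delta_g(s_j)\to\infty$. In this case $s$ is escaping. Note that $g\ne1$ in $\QI(X)$ iff $g$ moves some sequence. We call $f$ and $g$ {\it disjoint}, and write $f\perp g$, if no sequence is moved by both.

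Let $s$ be sparse and let $r=(r_j)$ be positive, with $r_j\to\infty$ and $r_j=o(|s_j|)$. Put $W_C=\bigcup_jB(s_j,Cr_j)$. A {\it bump at $(s,r)$} is an element of $\LIP(X)$ which moves $s$, preserves each ball $B(s_j,r_j)$, and is the identity outside $W_1$.

\begin{lm}\label{bump}
Let $X$ be pliable and let $s,r$ be as above.
\begin{enumerate}
\item[(a)] There is a bump at $(s,r)$.
\item[(b)] If $d(x_j,s_j)$ and $d(y_j,s_j)$ are $O(r_j)$, then some $h\in\LIP(X)$ is the identity outside some $W_C$ and satisfies $hx_j=y_j$ for almost all $j$.
\item[(c)] Let $k$ be a quasi-isometry with $r_j=o(\delta_k(s_j))$, and let $C>0$. Then $k$ moves every escaping sequence in $W_C$, and $k^{\pm1}x\notin W_C$ for all $x\in W_C$ outside a bounded set. In particular, $kfk^{-1}\perp f$ for every bump $f$ at $(s,r)$.
\end{enumerate}
\end{lm}

\begin{proof}
For fixed $C$, almost every ball $B(s_j,Cr_j)$ misses $o$ and all the other balls. So Lemma~\ref{push} gives (b). It also gives (a), if for large $j$ we move $s_j$ by $r_j/N$ towards $o$.

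For (c), let $x\in B(s_j,Cr_j)$. Then $\delta_{k^{\pm1}}(x)/r_j\to\infty$ uniformly as $j\to\infty$, so $k^{\pm1}x$ leaves this ball. Since $|k^{\pm1}x|$ is comparable to $|s_j|$ and $s$ is sparse, for large $j$ it lies in no other ball either. Finally, if $f$ and $kfk^{-1}$ both moved a sequence $t$, then both $t$ and $k^{-1}t$ would eventually lie in $W_1$.
\end{proof}

\begin{wn}\label{center}
If $X$ is pliable, then the image of $\LIP(X)$ has trivial centralizer in $\QI(X)$.
\end{wn}

\begin{proof}
An element $k\ne1$ moves a sparse sequence, so $kfk^{-1}\perp f$ for a suitable bump $f$. But $f\not\perp f$.
\end{proof}

\section{Obtaining a correspondence of subsets from a group isomorphism}\label{s3}

From now on $X,Y,G,H$ and $\phi$ are as in Theorem~\ref{main}. The hypotheses are symmetric, so whatever is proved for $\phi$ also holds for $\phi^{-1}$.

Let $\Sigma(X)$ be the partially ordered set obtained from the preorder $\le$ on subsets of $X$, and let $[A]$ be the class of $A$. The least element $0$ is the class of bounded sets, joins are given by unions, and $\QI(X)$ acts on $\Sigma(X)$. The goal of this section is the following statement.

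\begin{tw}\label{lattice}
There is an order isomorphism $\Phi\colon\Sigma(X)\to\Sigma(Y)$ such that $\Phi(g[A])=\phi(g)\Phi[A]$ for all $g\in G$ and $A\subs X$.
\end{tw}

The {\it support} of a homeomorphism is the set of points it does not fix. A group of homeomorphisms is {\it locally moving} if every nonempty open set contains the support of a nontrivial element. We use one result of Rubin.

\begin{tw}[\cite{Ru2}; see also {\cite[Section 2]{BEM}}]\label{rubin}
An isomorphism between locally moving groups of homeomorphisms of Hausdorff spaces preserves disjointness of supports in both directions.
\end{tw}

\begin{lm}\label{perp}
For $f,g\in G$ we have $f\perp g$ iff $\phi(f)\perp\phi(g)$.
\end{lm}

\begin{proof}
A bounded function $\alpha\colon X\to\mathbb C$ is {\it slowly oscillating} if for each $R$ its oscillation on $B(x,R)$ tends to $0$ as $|x|\to\infty$. Modulo the functions which tend to $0$ as $|x|\to\infty$, these functions form a commutative unital C$^*$-algebra. Its spectrum $\nu X$ is the Higson corona, and $\QI(X)$ acts on it by homeomorphisms.

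We check that $f\perp g$ iff $f$ and $g$ have disjoint supports in $\nu X$. Suppose both move a sequence $s$, which we may take sparse. Choose $r_j\to\infty$ with $r_j=o(\delta_f(s_j))$ and $r_j=o(\delta_g(s_j))$. The function $\alpha=\sup_j(1-d(\cdot,s_j)/r_j)^+$ is slowly oscillating. We have $\alpha(s_j)=1$, while $\alpha(fs_j)=\alpha(gs_j)=0$ for large $j$ by Lemma~\ref{bump}(c). So any ultrafilter limit of $s$ in $\nu X$ lies in both supports. Conversely, if the supports meet, there are slowly oscillating $\alpha,\beta$ such that $(\alpha\circ f-\alpha)(\beta\circ g-\beta)$ is bounded away from $0$ along an escaping sequence. Both $f$ and $g$ move that sequence. Taking $f=g$, we also see that the action is faithful.

Let $O\subs\nu X$ be nonempty and open. Choose a slowly oscillating $\alpha\colon X\to[0,1]$ whose class has norm $1$ and vanishes outside $O$. There are a sparse $s$ and slowly growing $r_j\to\infty$ such that $\alpha\ge\frac12$ on all $B(s_j,r_j)$. If $f$ is a bump at $(s,r)$, then $(\beta\circ f-\beta)(\frac12-\alpha)^+=0$ for all $\beta$. Hence the support of $f$ lies in $O$. So $G$, and likewise $H$, is locally moving, and Theorem~\ref{rubin} applies.
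\end{proof}

Supports alone do not show whether a single sequence is moved. The next lemma detects this by means of normal subgroups. Call a nonempty finite set $F\subs G$ {\it free} if $\delta_F(x)\to\infty$ as $|x|\to\infty$.

Write $f'\sqsubseteq f$ if every element of $G$ disjoint from $f$ is disjoint from $f'$. A normal subgroup $K$ of $G$ is {\it full} if no nontrivial element of $G$ is disjoint from all members of $K$. An element $f\ne1$ of $G$ is {\it $(F,K)$-stationary} if for all $g\in F$ and all $f'\in G$ with $1\ne f'\sqsubseteq f$ there is $n\in K$ such that
$$(ng)f'(ng)^{-1}\not\perp f'.$$
By Lemma~\ref{perp}, these three notions are preserved by $\phi$.

\begin{lm}\label{free}
$F$ is free iff there is a full normal subgroup $K$ with no $(F,K)$-stationary element. Consequently, $F$ is free iff $\phi(F)$ is free.
\end{lm}

\begin{proof}
Suppose $F$ is free. Choose an unbounded nondecreasing $\rho\colon[0,\infty)\to[1,\infty)$ such that $\rho(2t)\le2\rho(t)$ and $\rho(|x|)=o(\delta_F(x))$ as $|x|\to\infty$. For every quasi-isometry $g$ the functions $\rho(|gx|)$ and $\rho(|x|)$ are comparable. Therefore
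$$K=\{n\in G:\ \delta_n(x)=O(\rho(|x|))\}$$
is a normal subgroup of $G$.

Let $f\ne1$ move a sparse sequence $s$. Passing to a subsequence, we find $g\in F$ with $\rho(|s_j|)=o(\delta_g(s_j))$. Choose $r_j\to\infty$ with $r_j\le\rho(|s_j|)$ and $r_j=o(\delta_f(s_j))$, and let $f'$ be a bump at $(s,r)$. Then $f'\in K$ and $f'\not\perp f$, which shows that $K$ is full. By Lemma~\ref{bump}(c), $f$ moves every sequence moved by $f'$, so $f'\sqsubseteq f$. For every $n\in K$ we have $r_j=o(\delta_{ng}(s_j))$, and hence $(ng)f'(ng)^{-1}\perp f'$. So $f$ is not stationary.

Now suppose $F$ is not free, so that $\delta_F$ is bounded on a sparse sequence $s$. Let $K$ be any full normal subgroup. Some $u\in K$ is not disjoint from a bump at $(s,(\sqrt{|s_j|}))$. After passing to a subsequence of $s$, this $u$ moves a sequence $s'$ with $d(s_j',s_j)\le\sqrt{|s_j|}$. Conjugating $u$ by a map from Lemma~\ref{bump}(b), we may assume that $u$ moves $s$ itself. Choose $r_j\to\infty$ with $r_j=o(\delta_u(s_j))$, and let $f$ be a bump at $(s,r)$. We show that $f$ is stationary.

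Let $g\in F$ and $1\ne f'\sqsubseteq f$, and let $f'$ move a sparse sequence $t$. Then $d(\cdot,W_1)$ is bounded on $t$. Otherwise a bump with small radii at a subsequence of $t$ would be disjoint from $f$ but not from $f'$. Passing to a subsequence of $t$ and reindexing, we may thus assume that $t=(t_j)_{j\in J}$ with $d(t_j,s_j)=O(r_j)$. As $\delta_g$ is bounded on $s$, also $d(gt_j,s_j)=O(r_j)$.

By Lemma~\ref{bump}(b) there are $C$ and $h\in\LIP(X)$ such that $h$ is the identity outside $W_C$, and $gt_j\in W_C$ and $h(gt_j)=t_j$ for almost all $j\in J$. Put
$$n=h\,uh^{-1}u^{-1}\in K.$$
By Lemma~\ref{bump}(c), $h^{-1}$ fixes $u^{-1}gt_j$ for large $j$. Hence $d(ngt_j,t_j)$ is bounded. It follows that $(ng)f'(ng)^{-1}$ moves $t$, as does $f'$.
\end{proof}

For nonempty finite $F\subs G$, let $Z(F)$ be the family of subsets of $X$ on which $\delta_F$ is bounded. It is closed under finite unions and downward closed under $\le$. Let $\mathcal Z$ be the set of all $Z(F)$, ordered by inclusion. By (P3), $\mathcal Z$ contains all {\it principal} families $\langle A\rangle=\{B:B\le A\}$.

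\begin{lm}\label{principal}
(a) $Z(F)\subs Z(F')$ iff $F\cup E$ is free for every finite $E\subs G$ such that $F'\cup E$ is free.

(b) An element of $\mathcal Z$ is nonprincipal iff it is the least upper bound in $\mathcal Z$ of an increasing sequence of strictly smaller elements.
\end{lm}

\begin{proof}
(a) A set $F$ is free iff $Z(F)$ consists of bounded sets. This gives the forward implication. If $Z(F)\not\subs Z(F')$, there is a sequence $s$ on which $\delta_F$ is bounded and $\delta_{F'}$ tends to infinity. Let $E$ define the range of $s$. Then $F'\cup E$ is free and $F\cup E$ is not.

(b) Every $Z(F)$ is the union of the principal families $\langle\{\delta_F\le n\}\rangle$. This gives the forward implication.

Conversely, let $Z(F_1)\subs Z(F_2)\subs\cdots$ be proper subfamilies of $\langle A\rangle$. The set
$$A_n=\{o\}\cup\bigcup_{i\le n}\{\delta_{F_i}\le n\}$$
belongs to $Z(F_n)$, so $A\not\le A_n$. Choose $a_n\in A$ with $d(a_n,A_n)>n$, and put $A'=A\sm\bigcup_nB(a_n,n)$. Then $d(a_n,A'\cup\{o\})\ge n$, so $\langle A'\rangle\subsetneq\langle A\rangle$. Every member of $Z(F_i)$ is equivalent to some set $C\subs A$. This $C$ lies in $A_n$ for all large $n$, so $C\sm A'$ is bounded. Thus $\langle A'\rangle$ is a smaller upper bound of the sequence.
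\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
By Lemmas~\ref{free} and \ref{principal}, the assignment $Z(F)\mapsto Z(\phi(F))$ is a well defined order isomorphism which preserves principal families in both directions. So we may put $\Phi[A]=[B]$ whenever $F$ defines $A$ and $\phi(F)$ defines $B$. Equivariance holds because $gFg^{-1}$ defines $gA$.
\end{proof}

A set $A$ is {\it thin} if for each $R$ the set $\{a\in A: d(a,A\sm\{a\})\le R\}$ is bounded. If $A$ is thin and $C,C'\subs A$, then $C\le C'$ iff $C\sm C'$ is bounded. So the interval below $[A]$ in $\Sigma(X)$ is the Boolean algebra of subsets of $A$ modulo bounded sets.

\begin{lm}\label{thin}
If $A$ is thin, then $\Phi[A]$ has a thin representative.
\end{lm}

\begin{proof}
Let $\Phi[A]=[B]$. Suppose there is $n$ such that, for every $R$, the pairs $b,b'\in B$ with $n<d(b,b')\le R$ form a bounded set. Then a maximal subset of $B$ with all distances greater than $n$ is thin and equivalent to $B$.

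Otherwise, for every $n$ there are $R_n$ and arbitrarily remote pairs in $B$ with distance in $(n,R_n]$. Choose such pairs $b_{nk},b_{nk}'$ for $n,k\in\Nat$, one after another and far enough out, so that both families escape and the set $C=\{b_{nk}:n,k\in\Nat\}$ satisfies $d(b_{nk}',C\cup\{o\})>n$ for all $n,k$. The interval below $[B]$ is a Boolean algebra, so $[C]$ has a complement $[C']$ in it. For some $n$, the set $B$ lies within distance $n$ of $C\cup C'\cup\{o\}$. Then the unbounded set $\{b_{nk}':k\in\Nat\}$ is below both $C'$ and $C$, a contradiction.
\end{proof}

\section{Matching families of points}\label{s4}

We now pass from sets to their points. For a family $x=(x_i)_{i\in I}$ and $J\subs I$ let $x_J=\{x_i:i\in J\}$. Escaping families $x$ in $X$ and $y$ in $Y$, with the same index set $I$, are said to {\it match} if
$$\Phi[x_J]=[y_J]\qquad\text{for all }J\subs I.$$
Matching is inherited by infinite subfamilies and by finite-to-one reindexings, and it is not affected by finitely many terms. It can be checked on the pieces of a finite partition of $I$, because $\Phi$ preserves joins. If $x$ matches $y$ and $g\in G$, then $gx$ matches $\phi(g)y$.

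\begin{lm}\label{close}
If $x$ matches $y$ and $x'$ matches $y'$, all on the same index set, then $x$ is close to $x'$ iff $y$ is close to $y'$.
\end{lm}

\begin{proof}
It suffices to see that escaping families $x,x'$ are close iff $[x_J]=[x_J']$ for all $J$. One implication is clear. If they are not close, choose indices $i_n$ such that $d(x_{i_n},x_{i_n}')>n$, and $|x_{i_n}|,|x_{i_n}'|$ exceed by more than $n$ the norms of all earlier chosen points. For $J=\{i_n:n\in\Nat\}$ we get $d(x_{i_n},x'_J\cup\{o\})\to\infty$.
\end{proof}

The key step is the next lemma. Balls of $Y$ need not be compact, so a thin subset of $Y$ may have infinite bounded parts. The proof allows for this.

\begin{lm}\label{rays}
Suppose that the family $(D^ka_j)_{j,k\in\Nat}$ is one-to-one and escaping, and that its range $A$ is thin. Then $(a_j)$ has a match.
\end{lm}

\begin{proof}
Let $B$ be a thin representative of $\Phi[A]$ and let $T=\phi(D)$. Since $DA\subs A$, we have $TB\le B$. So there is $\theta\colon B\to B$ close to the restriction of $T$. Put $S=B\sm\theta B$. Taking complements in the Boolean intervals below $[A]$ and $[B]$, we obtain
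\begin{equation}\label{start}
\Phi[\{a_j:j\in\Nat\}]=[S].
\end{equation}

Call $C\subs B$ {\it invariant} if the equivalence $b\in C\Leftrightarrow\theta b\in C$ holds for all $b\in B$ outside a bounded set. This means precisely that $T[C]\le[C]$ and $T[B\sm C]\le[B\sm C]$. Define invariant subsets of $A$ in the same way, using $D$. Then $\Phi$ restricts to an isomorphism between the Boolean algebras of invariant sets modulo bounded sets.

Let $R_j=\{D^ka_j:k\in\Nat\}$ and $R_J=\bigcup_{j\in J}R_j$. Bounded subsets of $A$ are finite, so the invariant subsets of $A$ are the finite modifications of the sets $R_J$. Hence both algebras are isomorphic to $\mathcal P(\Nat)$. In the algebra for $B$, the atoms are the classes $\Phi[R_j]$.

\begin{claim}\label{atom}
Let $\mathcal Q$ be a family of disjoint subsets of $B$, each subfamily of which has invariant union. Then every atom below $\bigcup\mathcal Q$ is below a member of $\mathcal Q$.
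\end{claim}

Indeed, represent the atom by $C\subs\bigcup\mathcal Q$. Each $C\cap Q$ with $Q\in\mathcal Q$ is invariant, so $C\le Q$ as soon as $C\cap Q$ is unbounded. If all these sets were bounded, we could choose distinct $Q_n$ such that $C\cap Q_n$ contains a point of norm at least $n$. Then $\bigcup_nQ_{2n}$ would split $C$ into two unbounded invariant sets. This proves the claim.

Since $B$ is thin and $T$ is a quasi-isometry, there is $M_0$ such that $\theta$ is one-to-one on $B_M=\{b\in B:|b|\ge M\}$ for $M\ge M_0$. Let $\Gamma_M$ be the directed graph on $B_M$ with edges $b\to\theta b$. Each vertex has at most one incoming and at most one outgoing edge, and every union of components is invariant. As the algebra is atomic, Claim~\ref{atom} shows that
\begin{equation}\label{bdd}
\text{the bounded components of $\Gamma_M$ have bounded union.}
\end{equation}

Let $S_0$ be the set of $b\in S\cap B_{M_0}$ whose component in $\Gamma_{M_0}$ is unbounded. By \eqref{bdd}, $S\sm S_0$ is bounded. A point $b\in S_0$ has no incoming edge, so its component is the infinite path
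$$O_b=\{b,\theta b,\theta^2b,\dots\},$$
and $O_b\cap S=\{b\}$. This path is escaping. Otherwise it would have infinitely many terms outside $B_M$ for some $M>M_0$. Then $O_b\cap B_M$ would be an unbounded union of finite components of $\Gamma_M$, contrary to \eqref{bdd}.

It follows that $[O_b]$ is an atom. Thus $[O_b]=\Phi[R_{\pi(b)}]$ for a one-to-one map $\pi\colon S_0\to\Nat$. Let $S'\subs S_0$. By Claim~\ref{atom}, the atoms below $\bigcup_{b\in S'}O_b$ are exactly the $[O_b]$ with $b\in S'$. So this union represents $\Phi[R_{\pi(S')}]$. Taking the meet with \eqref{start}, we get
$$\Phi[\{a_j:j\in\pi(S')\}]=[S'].$$
For $S'=S_0$ this shows that $\pi(S_0)$ is cofinite. Hence $j\mapsto\pi^{-1}(j)$, extended arbitrarily to the remaining indices, satisfies the matching identity. It is escaping, since the identity shows that its values on any infinite set of indices are unbounded.
\end{proof}

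For a countably infinite family $(x_i)_{i\in I}$ let $\sep(i)$ be the infimum of $|x_i|$ and of the distances $d(x_i,x_{i'})$, $i'\ne i$. We call the family {\it well spaced} if all $\sep(i)$ are positive and
$$\sum_{i\in I}\sep(i)^{-1/3}<\infty .$$
For example, a sequence with $|x_{j+1}|\ge2|x_j|>0$ is well spaced.

\begin{prop}\label{spaced}
Every well spaced family in $X$ or in $Y$ has a match.
\end{prop}

\begin{proof}
By symmetry we consider a family in $X$. Enumerate it as $(x_j)_{j\ge1}$ with $\sep(j)$ nondecreasing. Summability gives $\sep(j)\ge cj^3$ for some $c>0$. After discarding finitely many terms and renumbering, we have $\sep(j)>8Nj^2$.

We choose recursively numbers $\rho_j\in[\,|x_j|-2j^2,|x_j|\,]$ such that
$$|\rho_j-2^k\rho_i|\ge j\qquad\text{for all } i<j \text{ and } k\in\Z.$$
This is possible. The $j$-neighborhood of the interval has endpoints in ratio less than $2$, so it contains at most one number $2^k\rho_i$ for each $i<j$. The forbidden part of the interval therefore has measure at most $2j(j-1)<2j^2$.

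Let $a_j$ be the point of norm $\rho_j$ on a geodesic from $o$ to $x_j$. Then $d(a_j,x_j)\le2j^2$, so Lemma~\ref{push} gives $g\in G$ with $gx_j=a_j$ for all $j$. For $k,l\ge0$ we have
\begin{align*}
d(D^ka_i,D^la_j)&\ge|2^k\rho_i-2^l\rho_j|\ge2^lj&&\text{if } i<j,\\
d(D^ka_j,D^la_j)&\ge2^{l-1}\rho_j&&\text{if } k<l.
\end{align*}
So the escaping family $(D^ka_j)$ is one-to-one, and for each $R$ only finitely many pairs of its terms are within distance $R$. By Lemma~\ref{rays}, $(a_j)$ matches some $(b_j)$. Then $(x_j)$ matches $(\phi(g)^{-1}b_j)$.
\end{proof}

\section{The image of the dilation}\label{s5}

A match is determined only up to a constant which depends on the family. To obtain uniform constants, we show that $\phi(D)^{-1}$ contracts large distances. Fix a map $P\colon Y\to Y$ representing $\phi(D)^{-1}$.

\begin{prop}\label{contract}
There are $m\ge1$ and $b\ge0$ such that
$$d(P^my,P^my')\le\tfrac12d(y,y')+b\qquad\text{for all }y,y'\in Y.$$
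\end{prop}

\begin{proof}
We first prove the following statement.

\begin{claim}\label{cl}
There is $c\ge1$ such that for every $R$ there are $m\ge1$ and $M$ for which $d(P^my,P^my')\le c$ whenever $d(y,y')\le R$ and $|y|\ge M$.
\end{claim}

Suppose not. Then for each $j\ge1$ there is $R_j$ such that for every $m\ge1$ we can find arbitrarily remote points $y_{jm},y_{jm}'$ with
\begin{equation}\label{bad}
d(y_{jm},y_{jm}')\le R_j,\qquad d(P^my_{jm},P^my_{jm}')>j.
\end{equation}
For $q\ge1$ the set $\{D^{-q}\}$ is free. By Lemma~\ref{free}, $\delta_{P^q}(y)\to\infty$ as $|y|\to\infty$. So for fixed $m$, the norms and mutual distances of the points $y,Py,\dots,P^my$ tend to infinity with $|y|$.

Enumerate the pairs $(j,m)$ and choose the points in \eqref{bad} successively. By taking them far enough out, we can arrange that in each of the families
$$(P^iy_{jm}),\qquad(P^iy_{jm}')\qquad(j,m\ge1,\ 0\le i\le m)$$
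the $m+1$ terms belonging to the $n$-th pair have separation at least $(2^n(m+1))^3$. Both families are then well spaced. Let $(x^i_{jm})$ and $(z^i_{jm})$ be their matches in $X$.

Over the indices with $i<m$, the families $(D^{-1}x^i_{jm})$ and $(x^{i+1}_{jm})$ both match $(P^{i+1}y_{jm})$. By Lemma~\ref{close}, there is a single constant $C$ such that
$$d(x^{i+1}_{jm},D^{-1}x^i_{jm})\le C\qquad\text{and, similarly,}\qquad d(z^{i+1}_{jm},D^{-1}z^i_{jm})\le C .$$
Since $D^{-1}$ halves distances, induction on $i$ gives
$$d(x^m_{jm},z^m_{jm})\le2^{-m}d(x^0_{jm},z^0_{jm})+4C.$$
For fixed $j$, the sequences $(y_{jm})_m$ and $(y_{jm}')_m$ are close. By Lemma~\ref{close}, so are $(x^0_{jm})_m$ and $(z^0_{jm})_m$. Hence for each $j$ there is $m=m(j)$ with $d(x^m_{jm},z^m_{jm})\le4C+1$. Applying Lemma~\ref{close} to these indices, we see that $d(P^my_{jm},P^my_{jm}')$, with $m=m(j)$, is bounded in $j$. This contradicts \eqref{bad} and proves the claim.

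Take $m$ and $M$ from Claim~\ref{cl} for $R=2c$. Cut a geodesic from $y$ to $y'$ into pieces of length $2c$ and one final piece of length at most $2c$. There are at most $d(y,y')/(2c)+1$ pieces. The endpoints of a piece starting outside $B(o,M)$ are sent by $P^m$ to points at distance at most $c$. There are at most $M/c+1$ other pieces, and each contributes a bounded amount because $P^m$ is coarse Lipschitz. Summing gives the result.
\end{proof}

A sequence $(y_k)_{k\ge0}$ in $Y$ is a {\it $C$-chain} if $d(Py_{k+1},y_k)\le C$ for all $k$.

\begin{wn}\label{chain}
For every $C$ there is $C^*$ such that any two close $C$-chains $y,y'$ satisfy $d(y_0,y_0')\le C^*$.
\end{wn}

\begin{proof}
There is $C'$, depending only on $C$, $P$ and $m$, such that $d(P^my_{k+m},y_k)\le C'$ for every $C$-chain. So the numbers $e_k=d(y_k,y_k')$ satisfy $e_k\le\frac12e_{k+m}+b+2C'$. They are bounded, and therefore $\sup_ke_k\le2b+4C'$.
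\end{proof}

\section{The conjugating quasi-isometry}\label{s6}

We can now define $\tau$. Let $x\ne o$. The sequence $(D^kx)_{k\ge0}$ is well spaced, so it has a match $(y_k)$. It also matches $(Py_{k+1})$. By Lemma~\ref{close}, $(y_k)$ is a $C$-chain for some positive integer $C$. Among all matches of $(D^kx)$ choose one for which this integer is least, and let $\tau(x)$ be its initial term. Put $\tau(o)=o$.

This choice has the following property.
\begin{equation}\label{star}
\text{If $C\in\Nat$, $C\ge 1$, and a $C$-chain $(y_k)$ matches $(D^kx)$, then }d(y_0,\tau x)\le C^* .
\end{equation}
Indeed, by minimality the chosen match is also a $C$-chain. It is close to $(y_k)$ by Lemma~\ref{close}, so Corollary~\ref{chain} applies.

\begin{lm}\label{all}
Every escaping sequence in $X$ has a subsequence $(s_j)$ which matches $(\tau s_j)$.
\end{lm}

\begin{proof}
It suffices to find a subsequence, avoiding $o$, such that the whole family $(D^ks_j)_{j,k}$ has a match $(t_{jk})$. For then $(Pt_{j,k+1})$ is close to $(t_{jk})$, so all rows $(t_{jk})_k$ are $C$-chains with one integer $C$. By \eqref{star}, $(\tau s_j)$ is close to $(t_{j0})$, which matches $(s_j)$.

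Suppose infinitely many terms lie on one orbit of the group generated by $D$. Then we may take $s_j=D^{n_j}x$ with $n_j\ge0$ strictly increasing. The family $(D^ks_j)$ is a finite-to-one reindexing of $(D^kx)$, so it has a match.

Otherwise, we may assume that the terms are different from $o$ and lie on pairwise distinct orbits. Choose the subsequence $(s_j)_{j\ge1}$ and integers $l_j\ge1$ recursively so that
$$|s_{j+1}|\ge2^{l_j}|s_j|\qquad\text{and}\qquad 2^{l_j}d(s_j,O_j)\ge2^j,$$
where $O_j$ consists of $o$ and the full orbits of $s_1,\dots,s_{j-1}$. This is possible because $d(s_j,O_j)>0$: only finitely many points of $O_j$ have norm between $|s_j|/2$ and $2|s_j|$.

The subfamily with $k<l_j$ is well spaced, since in lexicographic order its norms at least double at each step. Consider the subfamily with $k\ge l_j$. For its term $p=D^ks_j$ put $e(p)=d(p,O_j)$, so that
$$2^{j+k-l_j}\le e(p)\le|p|.$$
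The distance from $p$ to any other term of the same row or of an earlier row is at least $e(p)/2$. A term $p'$ of a later row is at distance at least $e(p')$ from $p$. Thus
$$\sep(p)^{-1/3}\le(e(p)/2)^{-1/3}+\sum_{p'}e(p')^{-1/3},$$
where $p'$ ranges over the terms of later rows with $d(p,p')<|p|/2$. The last inequality forces $\frac23|p'|<|p|<2|p'|$. So a given $p'$ in row $j'$ occurs for at most two terms $p$ of each earlier row, and hence at most $2j'$ times in all. Since
$$\sum_{j\ge1}\sum_{k\ge l_j}j\,2^{-(j+k-l_j)/3}<\infty,$$
the second subfamily is well spaced too. By Proposition~\ref{spaced} both subfamilies have matches, and hence so does their union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying the construction to $\phi^{-1}$ and the dilation of $Y$, we obtain $\sigma\colon Y\to X$ such that every escaping sequence in $Y$ has a subsequence $t$ matched by $\sigma t$. Matches are escaping, so $|\tau x|\to\infty$ as $|x|\to\infty$, and likewise for $\sigma$.

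Every escaping sequence in $X$ has a subsequence $s$ such that both $s$ and $\sigma\tau s$ match $\tau s$. By Lemma~\ref{close}, $d(\sigma\tau s_j,s_j)$ is bounded. It follows that $d(\sigma\tau x,x)$ is bounded outside some ball. Since $\sigma$ takes escaping sequences to escaping sequences, $\tau$ is bounded on each bounded set outside this ball. Redefine $\tau$ to be $o$ on the ball, and modify $\sigma$ in the same way. Now both maps send bounded sets to bounded sets, and their matching properties are unchanged. The argument just given shows that $\sigma\tau$ and $\tau\sigma$ are close to the identity maps.

Suppose that $d(s_j,s_j')\le1$ and $d(\tau s_j,\tau s_j')\to\infty$. Then $s$ and $s'$ are escaping. After passing to a common subsequence, they match $\tau s$ and $\tau s'$, contrary to Lemma~\ref{close}. So $d(\tau x,\tau x')$ is bounded over all pairs with $d(x,x')\le1$. As $X$ is geodesic, $\tau$ is coarse Lipschitz. The same holds for $\sigma$. Hence $\tau$ is a quasi-isometry.

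Let $g\in G$. Every escaping sequence has a subsequence $s$ such that $s$ matches $\tau s$ and $gs$ matches $\tau gs$. The sequence $gs$ also matches $\phi(g)\tau s$. By Lemma~\ref{close}, the function $d(\tau gx,\phi(g)\tau x)$ is bounded along $s$. It is bounded on bounded sets as well, so it is bounded on $X$. Thus $\phi(g)=\tau g\tau^{-1}$ in $\QI(Y)$.

Finally, if $\tau'$ also induces $\phi$, then $\tau^{-1}\tau'$ centralizes $G$. By Corollary~\ref{center}, $\tau'$ is close to $\tau$.
\end{proof}

\begin{wn}\label{cor}
\begin{enumerate}
\item[(a)] Pliable spaces $X,Y$ are quasi-isometric iff $\QI(X)\cong\QI(Y)$. The group $\QI(X)$ has trivial center, and all its automorphisms are inner.
\item[(b)] $\QI(\Z^m)\cong\QI(\Z^n)$ iff $m=n$. The quasi-isometry groups of $\Z^n$ and of the integral Heisenberg groups have no outer automorphisms.
\item[(c)] Let $E$ be a real Banach space and $1<p<\infty$. Then $\QI(E)\cong\QI(\ell_p)$ iff $E$ is linearly isomorphic to $\ell_p$.
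\item[(d)] $\QI(\U)$ is not isomorphic to $\QI(E)$ for any reflexive Banach space $E$.
\end{enumerate}
\end{wn}

\begin{proof}
Part (a) follows from Theorem~\ref{main} and Corollary~\ref{center}. For (b), the groups in question are quasi-isometric to $\R^n$ and to the real Heisenberg groups, and the growth degree of $\Z^n$ is a quasi-isometry invariant.

For (c), we use the theorem of Johnson, Lindenstrauss and Schechtman in its large-scale form: a Banach space quasi-isometric to $\ell_p$, $1<p<\infty$, is linearly isomorphic to $\ell_p$ (\cite{JLS}; see also \cite{BL}). For (d), $\U$ contains $c_0$ isometrically, and Kalton \cite{Ka} proved that $c_0$ does not embed coarsely into any reflexive space.
\end{proof}

\end{document}
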